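\documentclass{amsart}

\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{intro}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rank}

\title{The degree of the modular map of a non-ruled surface}
\author{Claude}
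\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14C20, 14D05, 14H60}
\keywords{Hyperplane section, moduli of curves, maximal variation, generic injectivity}

\begin{document}

\begin{abstract}
Let $L$ be a very ample line bundle on a smooth non-ruled surface $S$, and assume that $\dim|L|\geq13$ or that $S$ is irregular. We prove that the map $|L|\dashrightarrow\cM_g$ is generically injective modulo the automorphisms of $(S,L)$, and that its image determines $(S,L)$. The proof studies the variety swept out in $S\times S$ by the graphs of isomorphisms between hyperplane sections, using monodromy with twisted coefficients and line subbundles of their normal bundles.
\end{abstract}

\maketitle

\section{Introduction}

The smooth hyperplane sections of a projective surface are all diffeomorphic, and it is a classical problem to decide when two of them are isomorphic. A linear system is said to have maximal variation if its general member is isomorphic to only finitely many others (see \cite{HMP,Bea}). For very ample systems, this is known on K3 surfaces \cite{DH,Bak} and on abelian surfaces \cite{Bea}. Recently, Bricalli and Pirola \cite{BP} proved it for regular surfaces with $p_g>0$, for Enriques surfaces and for surfaces of maximal Albanese dimension. Much less is known about the number of members isomorphic to a general one. The closest results we know of concern curves of large genus on K3 surfaces of Picard rank one, where injectivity follows from Mukai's program, see \cite{Fey} and \cite[Section~2]{FG}.

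To state our result, we fix some notation. By a \emph{pair} $(S,L)$ we mean a smooth complex projective surface $S$ which is not birationally ruled, together with a very ample line bundle $L$. We put $r=\dim|L|$ and denote by $g$ the genus of the smooth curves in $|L|$. The \emph{modular map} of the pair is
\[
\mu_{S,L}:|L|\dashrightarrow\cM_g,\qquad C\longmapsto[C].
\]
It is constant on the orbits of the finite group $\Aut(S,L)$ of automorphisms of $S$ preserving the class of $L$. We call a pair \emph{exceptional} if
\[
q(S)=0\qquad\text{and}\qquad L^2-K_S\cdot L\geq\max\{2r-6,\ 3r-12\}.
\]
By Riemann--Roch, this can only happen for $r\leq12$, see \eqref{eq: RR}.

In \cite[Section~5]{BP}, Bricalli and Pirola ask for the degree of the modular map, and whether maximal variation holds on surfaces of general type with $p_g=0$. We answer both questions for all non-exceptional pairs. The surface need not be minimal or general in moduli, and the bound on $r$ does not depend on it.

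\begin{intro}[Theorem \ref{thm: main}]
Let $(S,L)$ be a non-exceptional pair, for instance one with $\dim|L|\geq13$, or with $q(S)>0$, or with $K_S\cdot L>L^2$. Then every isomorphism from a general member of $|L|$ to a member of $|L|$ extends to an automorphism of $(S,L)$. In particular, $\mu_{S,L}$ has degree $|\Aut(S,L)|$ onto its image. Moreover, the closure of this image determines $(S,L)$ among non-exceptional pairs.
\end{intro}

Given a family of isomorphisms between general hyperplane sections of $S_1$ and $S_2$, we consider the variety $Y\subset S_1\times S_2$ swept out by their graphs. The theorem amounts to showing that $\dim Y=2$. If $Y$ is a threefold, then it is a family of irrational curves over $S_1$ with moving sections over the curves of $|L_1|$. We rule this out by an argument of Noether--Lefschetz type. Fakhruddin \cite{Fak} proved a theorem of this kind for abelian schemes over sufficiently ample divisors. To treat every very ample $L$, we use Brylinski's Radon transform \cite{Bry}.

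If $Y=S_1\times S_2$, then the normal bundle of a graph has many sections, while its determinant has few. Paranjape and Ramanan \cite{PR} observed that such an imbalance produces a line subbundle with two sections. We show that in our situation a single line subbundle contains almost all of the sections. These sections define a foliation of the parameter space, whose leaves sweep out graphs of birational maps $S_1\dashrightarrow S_2$. This is absurd, because only finitely many such maps can occur.

Section~2 contains the set-up and the basic properties of $Y$. We exclude $\dim Y=3$ in Section~3 and $\dim Y=4$ in Section~4. The main theorem is deduced in Section~5.

\section{Preliminaries}

Let $(S,L)$ be a pair. Since $S$ is not ruled, it is not covered by rational curves, and we have $K_S\cdot L\geq0$, $r\geq3$ and $g\geq3$. Moreover,
\begin{equation}\label{eq: RR}
L^2-K_S\cdot L\leq2r\qquad\text{if }q(S)=0.
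\end{equation}
Indeed, if the left-hand side is positive, then $h^2(L)=0$ and $r+1\geq\chi(L)\geq1+\frac12(L^2-K_S\cdot L)$.

For a dense Zariski open subset $S^\circ\subset S$, fix a Whitney stratification of $S$ with open stratum $S^\circ$. We denote by $P^\circ\subset|L|$ the open set of smooth curves transverse to all strata, and we write $C^\circ=C\cap S^\circ$. The curves $C^\circ$ form a topological fibration over $P^\circ$, and by the Lefschetz theorem \cite[Part~II, 5.1]{GM},
\begin{equation}\label{eq: Lefschetz}
\pi_1(C^\circ)\longrightarrow\pi_1(S^\circ)\ \text{ is surjective for }C\in P^\circ.
\end{equation}
In particular, a connected finite \'etale cover of $S^\circ$ with a section over $C^\circ$ has degree one. We refer to \cite[Chapters~2 and~3]{Voi} for Picard--Lefschetz theory. The following lemma is classical, and the argument for hyperelliptic curves goes back to Castelnuovo.

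\begin{lem}\label{lem: covers}
Assume that $q(S)=0$ and that $C\in|L|$ is very general. If $h:C\to C'$ is a morphism of degree at least $2$ onto a smooth curve, then $C'\simeq\PP^1$ and $\deg h\geq3$.
\end{lem}

\begin{proof}
The monodromy group of $|L|$ is generated by transvections and acts irreducibly on $H^1(C,\mathbb Q)$. A transvection has the same invariant subspaces as its non-zero powers, so every subgroup of finite index acts irreducibly too. As $C$ is very general, every Hodge substructure of $H^1(C,\mathbb Q)$ is invariant under such a subgroup. Hence $JC$ is simple and $C'\simeq\PP^1$.

Suppose that the general $C$ is hyperelliptic, with involution $\tau_C$. The map $(C,x)\mapsto\tau_C(x)$ from the universal curve to $S$ is dominant. The curves through a general point $x$ form a projective space and $S$ is not covered by rational curves, so $\tau_C(x)$ depends only on $x$. Thus all curves through $x$ pass through a second point, which contradicts very ampleness.
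\end{proof}

\subsection{Matchings of linear systems}

Let $(S_1,L_1)$ and $(S_2,L_2)$ be pairs with the same $r$ and $g$.

\begin{defn}
A matching is a smooth irreducible variety $\Gamma$ with \'etale maps to the loci of smooth curves in $|L_1|$ and $|L_2|$, together with an isomorphism between the pullbacks of the two universal curves.
\end{defn}

We denote the common pullback by $\cC\to\Gamma$ and the natural maps by $\phi_i:\cC\to S_i$. The map $\phi=(\phi_1,\phi_2)$ embeds each fibre $C_\gamma$ in $S_1\times S_2$. We put
\[
Y=\overline{\phi(\cC)}\subset S_1\times S_2.
\]
This variety dominates both factors and does not change when we shrink $\Gamma$.

\begin{lem}\label{lem: graph}
There are finitely many isomorphisms $(S_1,L_1)\to(S_2,L_2)$. If a very general $C_\gamma$ lies on the graph of a birational map $S_1\dashrightarrow S_2$, then $Y$ is the graph of one of these isomorphisms. This holds, in particular, if $\dim Y=2$.
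\end{lem}

\begin{proof}
Let $\bar S_i$ be the minimal model of $S_i$ and let $\bar L_i$ be the push-forward of the class $L_i$. A birational map which sends a smooth member of $|L_1|$ to a smooth member of $|L_2|$ induces an isomorphism $(\bar S_1,\bar L_1)\to(\bar S_2,\bar L_2)$. The system $|\bar L_1|$ defines a birational map, so $\Aut(\bar S_1,\bar L_1)$ embeds in the group of projective automorphisms of a non-ruled surface. This linear algebraic group contains neither $\mathbb G_a$ nor $\mathbb G_m$, so it is finite. Hence there are finitely many such birational maps.

Under our assumption, $Y$ is therefore the graph of one of them, say $f$. The strict transform under $f$ of a general member of $|L_2|$ belongs to $|L_1|$. Thus the map $S_1\dashrightarrow S_2\subset\PP^r$ is given by an $r$-dimensional subsystem of $|L_1|$, that is, by $|L_1|$ itself. It follows that $f$ is an isomorphism of pairs.

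Finally, if $\dim Y=2$, then the projections $Y\to S_i$ are generically finite and have sections over general members of $|L_i|$. They are birational by \eqref{eq: Lefschetz}.
\end{proof}

\begin{lem}\label{lem: albanese}
Every rational map $\nu$ from $\cC$ to an abelian variety $A$ is of the form $\nu=\alpha\circ\phi_1+c$, where $\alpha:S_1\to A$ and $c:\Gamma\to A$ are morphisms.
\end{lem}

\begin{proof}
Since $\cC$ is smooth, $\nu$ is a morphism. The map $\nu_*:H_1(C_\gamma,\ZZ)\to H_1(A,\ZZ)$ is invariant under $\pi_1(\Gamma)$, whose image has finite index in the monodromy group of $|L_1|$. So it is invariant under a power of each Picard--Lefschetz transvection, and hence kills all vanishing cycles. These generate the kernel of the surjection $H_1(C_\gamma,\ZZ)\to H_1(S_1,\ZZ)$. Therefore $JC_\gamma\to A$ factors through $\Alb(S_1)$, which gives $\alpha$. The map $\nu-\alpha\circ\phi_1$ is zero on the first homology of every fibre of $\cC\to\Gamma$, so it is constant on the fibres.
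\end{proof}

\begin{prop}\label{prop: irregular}
If $S_1$ or $S_2$ is irregular, then $\dim Y\leq3$.
\end{prop}

\begin{proof}
Suppose that the Albanese map $a$ of $S_2$ is non-constant. By Lemma~\ref{lem: albanese}, we have $a\circ\phi_2=\alpha\circ\phi_1+c$. We sum this equality over a canonical divisor of $C_\gamma$. The image of this divisor in $S_i$ is a zero-cycle rationally equivalent to $(K_{S_i}+L_i)\cdot L_i$, which does not depend on $\gamma$. Hence $(2g-2)c$ is constant, and so is $c$. Thus $Y$ lies in the proper closed subset $\{(x,y):a(y)=\alpha(x)+c\}$.
\end{proof}

\section{Monodromy with twisted coefficients}

In this section we show that $Y$ is never a threefold. No numerical assumption is needed here. We begin with a lemma about a single pair $(S,L)$. Let $\VV$ be a complex local system on $S^\circ$, let $C\in P^\circ$, and let $j:C^\circ\to C$ be the inclusion. Recall that $H^1(C,j_*\VV)\subset H^1(C^\circ,\VV)$ consists of the classes which vanish near the punctures.

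\begin{lem}\label{lem: radon}
If $\VV$ is irreducible, then every class in $H^1(C,j_*\VV)$ with finite orbit under $\pi_1(P^\circ)$ is invariant.
\end{lem}

\begin{proof}
Let $K$ be the intersection complex of $\VV$, viewed as a simple perverse sheaf on $\PP^r$ supported on $S$. Its Radon transform is the complex $\cR K=Rp_{2*}p_1^*K[r-1]$ on $|L|$, where $p_1,p_2$ are the projections of the universal hyperplane. We use Brylinski's theorem, see \cite[Section~5]{Bry} or \cite[Chapter~IV]{KW}. It says that ${}^pH^i(\cR K)$ is constant for $i\neq0$, and that ${}^pH^0\cR$ is an equivalence between the categories of perverse sheaves modulo the constant ones. Hence ${}^pH^0(\cR K)$ has exactly one non-constant simple constituent $K'$. Over $P^\circ$ we have ${}^pH^0(\cR K)=\mathbb H[r]$, where $\mathbb H$ is the local system with fibre $H^1(C,j_*\VV)$. Write $K'|_{P^\circ}=\mathbb H'[r]$. Then $\mathbb H'$ is zero or irreducible, and all other constituents of $\mathbb H$ are trivial.

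We claim that if $\mathbb H'\neq0$, then it has infinite monodromy. Since $S$ is not covered by lines, its dual variety $S^\vee\subset|L|$ is a hypersurface. By biduality, a general point of $S^\vee$ is a curve with a single node, which lies in $S^\circ$, and this curve is transverse to all other strata. So the Euler characteristic of the stalks of $\cR K$ jumps there by $\pm\rk\VV$. Only $K'$ can contribute to this jump. As $K'$ is the intersection complex of $\mathbb H'$, the local monodromy of $\mathbb H'$ around $S^\vee$ is non-trivial.

On the other hand, the local monodromy $T$ of $\mathbb H$ is given by a Dehn twist, supported in an open annulus $N$ on which $\VV$ is trivial. Thus $T-1$ factors as
\[
H^1(C,j_*\VV)\to H^1(N,\VV)\to H^1_c(N,\VV)\to H^1(C,j_*\VV).
\]
The natural map $H^1_c(N,\VV)\to H^1(N,\VV)$ is zero, so $(T-1)^2=0$. A non-trivial unipotent operator has infinite order, and the claim follows.

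The classes with finite orbit form a local subsystem of $\mathbb H$ with finite monodromy. By the claim, all its constituents are trivial, so it is trivial.
\end{proof}

\begin{thm}\label{thm: three}
For every matching we have $\dim Y\neq3$.
\end{thm}

\begin{proof}
Suppose that $\dim Y=3$, and replace $Y$ by a resolution. Choose $S^\circ\subset S_1$ over which the projection $\pi:Y^\circ\to S^\circ$ is smooth and projective. After shrinking $\Gamma$, we may assume that it maps to $P^\circ$ and that $\phi$ lifts to a morphism from $\cC^\circ=\phi_1^{-1}(S^\circ)$ to $Y^\circ$. The fibres $Y_x$ of $\pi$ are connected, by \eqref{eq: Lefschetz} applied to the Stein factorisation. They have positive genus, since their images cover $S_2$.

Let $J\to S^\circ$ be the relative Jacobian and let $\VV$ be the local system with fibre $H_1(Y_x,\CC)$. Choose a line bundle $M$ on $Y^\circ$ of degree $m>0$ on the fibres, and define
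\[
\iota:Y^\circ\longrightarrow J,\qquad y\longmapsto\cO_{Y_x}(my)\otimes M^{-1},\quad x=\pi(y).
\]

\emph{Step 1. The local system $\VV$ is trivial.} It is semisimple by \cite[4.2.6]{Del}. Suppose that it has a non-trivial irreducible summand $\VV_0$. By the exponential sequence, the section $\iota\circ\phi$ of $\phi_1^*J$ has a class in $H^1(\cC^\circ,\phi_1^*\VV)$. Let $w$ be its component in $H^1(\cC^\circ,\phi_1^*\VV_0)$. We compute in two ways its restriction
\[
w_x\in H^1(\Gamma_x,\CC)\otimes\VV_{0,x}
\]
to $\Gamma_x=\phi_1^{-1}(x)$, where $x\in S^\circ$ is general.

The class of $\iota|_{Y_x}$ in $H^1(Y_x,\CC)\otimes H_1(Y_x,\CC)$ is $m$ times the identity. The map $\Gamma_x\to Y_x$ is dominant, so it is injective on $H^1$. Hence $w_x$ is non-zero and is pulled back from $Y_x$.

Next, consider the restriction of $w$ to $C_\gamma^\circ$. Near a puncture, a multiple of $\iota\circ\phi$ is a section of the identity component of the N\'eron model, so it lifts to the Lie algebra. Thus $w|_{C_\gamma^\circ}$ lies in $H^1(C_\gamma,j_*\VV_0)$. It is invariant under $\pi_1(\Gamma)$, hence under $\pi_1(P^\circ)$ by Lemma~\ref{lem: radon}. Let $\cD^\circ\to P^\circ$ be the family of the curves $C^\circ$. By \eqref{eq: Lefschetz} we have $H^0(C^\circ,\VV_0)=0$, so the Leray spectral sequences give
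\[
H^1(\cD^\circ,\VV_0)=H^1(C_\gamma^\circ,\VV_0)^{\pi_1(P^\circ)},\qquad
H^1(\cC^\circ,\VV_0)=H^1(C_\gamma^\circ,\VV_0)^{\pi_1(\Gamma)}.
\]
Therefore $w$ is pulled back from $\cD^\circ$, and $w_x$ is pulled back from the fibre $\cD^\circ_x$ over $x$. This fibre is a Zariski open subset of $\PP^{r-1}$, so $H^1(\cD^\circ_x)$ is pure of weight $2$. Since $H^1(Y_x)$ is pure of weight $1$, their images in $H^1(\Gamma_x)$ intersect trivially. Hence $w_x=0$, a contradiction.

\emph{Step 2. A general $C_\gamma$ lies on the graph of a birational map.} By Step~1 and the theorem of the fixed part, $J=J_0\times S^\circ$ for an abelian variety $J_0$. We view $\iota$ as a map to $J_0$. By Lemma~\ref{lem: albanese}, there is a morphism $\alpha:S_1\to J_0$ such that
\[
\rho=\iota-\alpha\circ\pi:Y^\circ\longrightarrow J_0
\]
is constant on every $C_\gamma^\circ$. Note that $\rho$ is an immersion on every $Y_x$.

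Let $y\in Y$ be general. The fibre of $\rho$ through $y$ is smooth. Let $Z$ be its connected component containing $y$. Since $\dim\cC=r+1>3$, infinitely many of the curves $C_\gamma^\circ$ pass through $y$, and they all lie in $Z$. So $Z$ is a surface, and its closure $\bar Z$ is the closure of the union of these curves. The surface $Z$ is closed in $Y^\circ$ and transverse to the fibres of $\pi$, hence it is a finite \'etale cover of $S^\circ$. It has degree one by \eqref{eq: Lefschetz}, so $\bar Z\to S_1$ is birational. The description of $\bar Z$ by the curves through $y$ is symmetric in $S_1$ and $S_2$, so $\bar Z\to S_2$ is birational as well.

Now Lemma~\ref{lem: graph} gives $\dim Y=2$, contrary to our assumption.
\end{proof}

\section{Line subbundles of the normal bundle}

In this section we exclude $Y=S_1\times S_2$ for non-exceptional pairs. We first prove some results on vector bundles on a smooth curve $C$ of genus $g$.

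Let $E$ be a bundle of rank $k$ generated by a subspace $V\subset H^0(E)$. Then $k-1$ general sections in $V$ span a trivial subbundle with quotient $\det E$, so $h^0(\det E)\geq\dim V-k+1$. By Clifford's theorem,
\begin{equation}\label{eq: Clifford}
\deg E\geq2(\dim V-k)\qquad\text{if }\deg E\leq2g-2.
\end{equation}
For an effective divisor $D$ we write $V(-D)=V\cap H^0(E(-D))$. The \emph{rank} of a space of sections is the rank of the subsheaf it generates, and its \emph{base divisor} is the divisor of common zeros of its elements. We say that $V$ is \emph{birational} if the map $x\mapsto V(-x)$ from $C$ to the Grassmannian is birational onto its image. The next statement is a version of the trisecant lemma.

\begin{lem}\label{lem: trisecant}
Let $E$ be a bundle of rank two generated by a birational subspace $V$ of dimension $n\geq2e+3$, where $e\geq1$. Let $D$ be a general effective divisor of degree $e$. If $V(-D)$ has rank two, then its base divisor is $D$.
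\end{lem}

\begin{proof}
By assumption, any $m\leq e+1$ general points impose $2m$ conditions on $V$. We will use the following observation for a subspace $V'\subset V$:
\begin{equation}\label{eq: constant}
\text{if }V'(-x)=V'(-2x)\text{ for general }x,\text{ then }V'(-x)=0.
\end{equation}
Indeed, the derivative of a family $t_x\in V'(-2x)$ with respect to $x$ lies in $V'(-x)$. So $V'(-x)$ does not depend on $x$, and its elements vanish everywhere. In particular, the base divisor of $V(-D)\neq0$ is reduced at the points of $D$.

Suppose that the lemma fails. Let $m\leq e$ be minimal such that, for general $D=x_1+\dots+x_m$, the space $V(-D)$ has a base point $z\notin D$. Since $V$ is birational, $m\geq2$. Locally, $z$ is a holomorphic function of $x_1,\dots,x_m$. We write $\partial_i$ for the derivative with respect to $x_i$.

We claim that $\partial_iz\neq0$ for all $i$. Otherwise, put $V'=V(-D+x_i)$. Then $z$ is a base point of both $V'(-x)$ and $V'(-x')$ for general $x,x'$ near $x_i$. These subspaces have codimension $2$ in $V'$ and meet in codimension $4$, so they span $V'$. This contradicts the minimality of $m$. By the claim, $D-x_2+z$ is also a general divisor, and comparing dimensions we get
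\begin{equation}\label{eq: exchange}
V(-D+x_2-z)=V(-D).
\end{equation}

Take a section in $V(-D-x_1)$ and extend it to a holomorphic family $t\in V(-D)$ depending on $x_1,\dots,x_m$. We compute at the initial divisor. The section $\partial_1t$ vanishes on $D$, hence at $z$. Applying $\partial_1$ to the identity $t(z)=0$, we see that $t$ has a double zero at $z$. Applying $\partial_2$ to the same identity, we see that $\partial_2t$ vanishes at $z$. It also vanishes at $x_i$ for $i\neq2$, so it vanishes at $x_2$ by \eqref{eq: exchange}. Hence $t$ has a double zero at $x_2$.

We have shown that $V(-D-x_1)=V(-D-x_1-x_2)$. By \eqref{eq: constant} with $x=x_2$, this space is zero. Thus $n\leq2m+2$, a contradiction.
\end{proof}

The following lemma refines, in our situation, the subpencil lemma of \cite[Lemma~3.9]{PR}.

\begin{lem}\label{lem: ranktwo}
Let $E$ be a bundle of rank two generated by a birational subspace $V$ of dimension $n\geq2e+3$, where $1\leq e\leq g$. If $h^0(\det E)\leq n-2+e$, then $V$ contains a subspace of rank one and codimension at most $e$.
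\end{lem}

\begin{proof}
Let $D$ be a general effective divisor of degree $e$, and suppose that $V(-D)$ has rank two. By Lemma~\ref{lem: trisecant}, a general $t\in V(-D)$ has zero divisor $D$, so it spans a subbundle isomorphic to $\cO_C(D)$. Since $h^0(\cO_C(D))=1$, the space $t\wedge V\subset H^0((\det E)(-D))$ has dimension $n-1$. As $D$ is general, we get $h^0(\det E)\geq n-1+e$, a contradiction.

Hence $V(-D)$, which has dimension at least $n-2e\geq3$, spans a line subbundle $B$. If two general divisors $D,D'$ differ in one point, then $V(-D)\cap V(-D')\neq0$. So $B$ does not depend on $D$. The space $U=V\cap H^0(B)$ satisfies $U(-D)=V(-D)\neq0$ for general $D$, and therefore $\dim U=\dim V(-D)+e\geq n-e$.
\end{proof}

\begin{lem}\label{lem: rankthree}
Let $C$ satisfy the conclusion of Lemma~\ref{lem: covers}. Let $G$ be a bundle of rank three generated by a subspace $W\subset H^0(G)$ of dimension $r$. Assume that
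\[
1\leq e\leq4,\qquad r\geq2e+5,\qquad\deg G\leq2r-8+2e\leq2g-2.
\]
Then there is a line subbundle $B\subset G$ such that $W\cap H^0(B)$ has codimension at most $e+1$ in $W$.
\end{lem}

\begin{proof}
A general $s\in W$ has no zeros. The bundle $E=G/\cO_Cs$ is generated by $V=W/\CC s\subset H^0(E)$, which has dimension $n=r-1$. If $V$ is not birational, then $E=h^*E'$ and $V\subset H^0(E')$ for a map $h:C\to\PP^1$ of degree at least $3$ and a globally generated bundle $E'$. This gives $3(r-3)\leq\deg G\leq2r-8+2e$, which is false. So $V$ is birational. We also have $e\leq g$, and $h^0(\det E)\leq n-2+e$ by Clifford's theorem. Thus Lemma~\ref{lem: ranktwo} gives a subbundle $G_s\subset G$ of rank two such that $W_s=W\cap H^0(G_s)$ contains $s$ and has codimension at most $e$ in $W$.

For general $s'$ and $s''$ we have $G_{s'}\neq G_{s''}$, so $W_{s'}\cap W_{s''}$ spans a line subbundle $B$. Put $U=W\cap H^0(B)$. Then $\dim U\geq r-2e\geq5>e$. Now take a third general section $s$. We have $U\cap W_s\neq0$, so $B\subset G_s$. The image of $s$ in $G/B$ has no zeros, so it trivialises $G_s/B$. Hence $W_s=U\oplus\CC s$, and the assertion follows.
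\end{proof}

We return to matchings. In the proof below, Step~2 uses the argument behind Green's vanishing theorem \cite{Gre}, and Step~4 uses the classical count of sections along a curve with positive normal bundle, as in \cite{Har}.

\begin{thm}\label{thm: four}
For every matching of non-exceptional pairs we have $\dim Y\neq4$.
\end{thm}

\begin{proof}
Suppose that $\phi$ is dominant. By Proposition~\ref{prop: irregular}, both surfaces are regular. Put $d_i=L_i^2$ and $k_i=K_{S_i}\cdot L_i$, so that $d_i+k_i=2g-2$. We may assume that $k_1\leq k_2$, and then $d_2\leq d_1$.

\emph{Step 1. The line subbundle.} Let $\gamma\in\Gamma$ be very general, let $C=C_\gamma$, and let $F$ be the normal bundle of $C$ in $S_1\times S_2$. The characteristic map from $W=T_\gamma\Gamma$ to $H^0(F)$ is injective, because $\Gamma\to|L_1|$ is \'etale. Since $\phi$ is dominant, $W$ generates a subsheaf $G\subset F$ of rank three. We have
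\[
\deg G\leq\deg F=2g-2-k_1-k_2\leq d_1-k_1\leq2g-2.
\]
Define the integer $e$ by $d_1-k_1=2r-8+2e$. By \eqref{eq: Clifford} and \eqref{eq: RR}, we have $2r-6\leq d_1-k_1\leq2r$, that is, $1\leq e\leq4$. Since $(S_1,L_1)$ is not exceptional, $d_1-k_1\leq3r-13$, that is, $r\geq2e+5$. So Lemma~\ref{lem: rankthree} gives a line subbundle $B\subset G$ such that $U=W\cap H^0(B)$ has dimension
\begin{equation}\label{eq: u}
u\geq r-e-1\geq e+4.
\end{equation}
In particular $u>r/2$, so $U$ is the only maximal subspace of rank one with dimension greater than $r/2$. After shrinking $\Gamma$, these subspaces therefore form an algebraic subbundle $\cU\subset T_\Gamma$.

\emph{Step 2. The distribution $\cU$ is integrable.} Let
\[
\Phi:\textstyle\bigwedge^2U\longrightarrow W/U\subset H^0(G/B)
\]
be the map induced by the Lie bracket. At a general point $x\in C$, the kernel of $d\phi$ projects isomorphically onto $W(-x)$. Hence any $s,t\in U(-x)$ lift to local vector fields on $\cC$ which lie both in $\ker d\phi$ and in the preimage of $\cU$. Their bracket lies in $\ker d\phi$, and its value at $x$ projects to $\Phi(s,t)$ in $W/U$. So the section $\Phi(s,t)$ vanishes at $x$.

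Choose general points $x_1,\dots,x_u\in C$ and a basis $s_1,\dots,s_u$ of $U$ with $s_i(x_l)=0$ for $l\neq i$. Then $\Phi(s_i,s_j)$ vanishes at $u-2$ general points. By \eqref{eq: u} we have $\dim W/U\leq u-2$, so $\Phi=0$.

\emph{Step 3. Let $B_0\subset B$ be the subsheaf generated by $U$ and let $b=\deg B_0$. Then $2b>d_1$.} Applying \eqref{eq: Clifford} to $G/B$, we get
\begin{equation}\label{eq: b}
b\leq\deg G-2(r-u-2)\leq2u+2e-4.
\end{equation}
Suppose that $2b\leq d_1$, so that $2b\leq2g-2$. If $U$ is not birational, then $b\geq3u-3$ by Lemma~\ref{lem: covers}. If $U$ is birational, then a general divisor of this linear system consists of $b\geq2u-2$ points in linearly general position in $\PP^{u-2}$. They impose at least $2u-3$ conditions on quadrics \cite[Chapter~III]{ACGH}, so Clifford's theorem gives
\[
3u-3\leq h^0(B_0^2)\leq b+1.
\]
In both cases $b\geq3u-4$. As $C$ is not hyperelliptic, equality forces $B_0^2\simeq K_C$. Together with \eqref{eq: u} and \eqref{eq: b}, this yields
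\[
u\leq2e\leq e+4\leq r-e-1\leq u.
\]
Hence $e=4$, $u=8$, $r=13$, $b=20$ and $B_0^2\simeq K_C$. But then $d_1=2g-2=40$ and $k_1=0$, whereas $d_1-k_1=2r-8+2e=26$.

\emph{Step 4. The curve $C$ lies on the graph of a birational map.} Let $T$ be a small ball around $\gamma$ in the leaf of $\cU$, and let $\cC_T\to T$ be the restriction of $\cC$. Let $Z$ be the Zariski closure of $\phi(\cC_T)$. It is irreducible and dominates both surfaces. Since the fibres of $\cU$ are spaces of sections of rank one, the map $\phi|_{\cC_T}$ has constant rank two near a general point of $C$. So, near such a point, it is a submersion onto a smooth analytic surface $\Sigma$.

Let $A$ be an ample line bundle on $S_1\times S_2$ and put $a=A\cdot C$. We filter $H^0(Z,A^k)$ by the order of vanishing along $C$ of the pullback to $\cC_T$. The normal bundle of $C$ in $\cC_T$ is $U\otimes\cO_C$, so the $j$-th graded piece embeds in $H^0(C,A^k\otimes\Sym^jU^*)$. At a general point of $C$, the conormal line of $C$ in $\Sigma$ pulls back to the fibre of the subbundle $B_0^{-1}\subset U^*\otimes\cO_C$. Hence this graded piece lies in $H^0(C,A^k\otimes B_0^{-j})$, and
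\[
h^0(Z,A^k)\leq\sum_{0\leq j\leq ka/b}(ka-jb+1)=\frac{a^2}{2b}\,k^2+O(k).
\]
It follows that $Z$ is a surface and $A^2\cdot Z\leq(A\cdot C)^2/b$. By continuity, this inequality also holds when $A$ is the pullback of $L_i$. Thus the degree of $Z\to S_i$ is at most $d_i/b$, which is less than $2$ by Step~3.

Now Lemma~\ref{lem: graph} gives $\dim Y=2$, a contradiction.
\end{proof}

\section{The degree of the modular map}

We can now combine the results of the previous sections.

\begin{thm}\label{thm: main}
Let $(S,L)$ be a non-exceptional pair.
\begin{enumerate}
\item If $C\in|L|$ is general and $C'\in|L|$ is smooth, then every isomorphism $C\to C'$ is the restriction of a unique element of $\Aut(S,L)$. In particular, $\mu_{S,L}$ is generically finite of degree $|\Aut(S,L)|$ onto its image.
\item If $(S',L')$ is a non-exceptional pair such that the images of $\mu_{S,L}$ and $\mu_{S',L'}$ have the same closure in $\cM_g$, then $(S,L)\simeq(S',L')$.
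\end{enumerate}
\end{thm}

\begin{proof}
Consider non-exceptional pairs $(S_1,L_1)$ and $(S_2,L_2)$ with the same $r$ and $g$. Let $I$ be the reduced scheme of triples $(C_1,C_2,\psi)$, where $C_i\in|L_i|$ are smooth and $\psi:C_1\to C_2$ is an isomorphism. It is finite over the space of pairs $(C_1,C_2)$. Each of the finitely many isomorphisms $f:(S_1,L_1)\to(S_2,L_2)$ defines a closed subvariety $I_f\subset I$ of dimension $r$.

We claim that every irreducible component $I_0$ of $I$ which dominates both linear systems is one of the $I_f$. Cutting $I_0$ by general hypersurfaces through a general point, we obtain a matching $\Gamma\subset I_0$ containing this point. By Theorems~\ref{thm: three} and~\ref{thm: four}, it has $\dim Y=2$. So $\Gamma\subset I_f$ for some $f$ by Lemma~\ref{lem: graph}, and the claim follows.

To prove (1), take both pairs equal to $(S,L)$. Let $\delta$ be the dimension of the general fibre of $\mu_{S,L}$. The locus of pairs of isomorphic smooth curves has a component of dimension $r+\delta$ containing the diagonal. It is the image of a component of $I$ which dominates both factors, so $\delta=0$ by the claim. Consequently, every component of $I$ which dominates the first factor also dominates the second, and is therefore one of the $I_f$. This shows that every isomorphism $C\to C'$ extends. The extension is unique because the finite group $\Aut(S,L)$ acts faithfully on $|L|$, so it acts freely on a dense open subset.

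In the situation of (2), part (1) gives $\dim|L|=\dim|L'|$, and some component of $I$ dominates both systems. The claim provides the required isomorphism.
\end{proof}

\begin{rem}
The theorem applies to every surface embedded by its canonical system and to every smooth complete intersection surface of general type, except for quintics in $\PP^3$. For a very ample line bundle of type $(n_1,n_2)$ on a general polarised abelian surface, it gives degree $2(n_1n_2)^2$. The conclusion fails for some ruled surfaces: a smooth cubic surface has finitely many automorphisms, but its plane sections depend on only one modulus.
\end{rem}

\subsection*{Open questions}

We do not know whether Theorem~\ref{thm: main} holds for all exceptional pairs, such as all smooth quartic and quintic surfaces in $\PP^3$. Theorem~\ref{thm: three} still applies to them, so in a counterexample the graphs of the isomorphisms would have to cover $S_1\times S_2$. What is missing is a substitute for Lemma~\ref{lem: rankthree} when $r$ is small.

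It would also be interesting to describe the special fibres of $\mu_{S,L}$. They can have positive dimension, as the Fermat quartic shows \cite{FG}. Our method says nothing about them, since it needs the monodromy of the whole linear system.

\end{document}
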